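\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spec}{Spec}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\HH{\mathbb H}
\def\O{\mathcal O}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cF{\mathcal F}\def\cZ{\mathcal Z}
\def\Om{\Omega}\def\Th{\Theta}\def\De{\Delta}\def\La{\Lambda}\def\Ga{\Gamma}
\def\om{\omega}\def\si{\sigma}\def\ka{\kappa}
\def\reg{{\rm reg}}\def\sing{{\rm sing}}

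\begin{document}
\title{Smoothing Components and Global Deformations of Calabi--Yau and Fano Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Calabi--Yau or Fano $n$-fold, $n\ge3,$ with isolated log-canonical Gorenstein singularities, and choose a smoothing component at each singular point. In the Calabi--Yau case assume the topological analogue of $\Q$-factoriality. We prove that $X$ deforms, inside the chosen components, to a variety whose singularities are canonical and have Milnor fibres $M$ with $F^{n-1}H^n(M,\C)=0.$ For complete intersections this condition is $1$-rationality and the result is due to Tenie. Here the local Kuranishi spaces may be singular, reducible and non-reduced. The main step is local: certain first-order deformations, defined by the Du Bois complex, extend along every smoothing. We also show that a smoothing component of an isolated canonical Gorenstein singularity has dimension $b^{n-1,1}+\dim\gr_F^{n-1}H^n(M,\C).$
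\end{abstract}

\section{Introduction}
Suppose that the singular points of a compact Calabi--Yau or Fano variety $X$ can be smoothed one at a time. The global smoothing problem asks how much of this can be done by deforming $X$ itself. Namikawa and Steenbrink \cite{NS} proved that a $\Q$-factorial Calabi--Yau $3$-fold with isolated canonical hypersurface singularities is smoothable. Namikawa extended this as follows. We write $\Def(X)$ and $\Def(X,x)$ for the Kuranishi spaces of $X$ and of the germ $(X,x).$
\begin{thm}[Namikawa {\cite[Theorem 5]{Nam}}]\label{thm: Nam}
A $\Q$-factorial projective Calabi--Yau $3$-fold with isolated canonical singularities is smoothable if each singular point $x$ is smoothable and $\Def(X,x)$ is non-singular.\qed
\end{thm}
In higher dimensions there is the following recent result.
\begin{thm}[Tenie {\cite[Theorems 1.4 and 1.5]{Ten}}]\label{thm: Ten}
Let $X$ be a projective $n$-fold, $n\ge3,$ with isolated log-canonical complete intersection singularities. Suppose either that $\om_X^{-1}$ is ample, or that $\om_X\cong\O_X,$ $H^1(X,\O_X)=H^2(X,\O_X)=0$ and the Hodge--Du Bois numbers $\underline h^{n-1,2}(X)$ and $\underline h^{1,n-2}(X)$ are equal. Then $X$ deforms to a variety with $1$-rational singularities.\qed
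\end{thm}

In both theorems the local Kuranishi spaces are non-singular. In general they have several components, only some of which are smoothing components, and they need not be reduced. Gross \cite[Theorem 4.3]{Gr} and Wuebben \cite{Wu} treat special classes of such singularities in dimension $3.$ Imagi \cite{Im} takes up arbitrary isolated log-canonical Gorenstein singularities in all dimensions. He states that the Du Bois invariant $b^{1,n-2}$ and the link invariant $l^{1,n-2}$ vanish on the general fibres over $\Def(X),$ provided $X$ is Fano, or $X$ is Calabi--Yau and
\begin{equation}\label{top}
H^n(X^\reg,\C)\to H^{n+1}(X,X^\reg;\C)\text{ is surjective.}
\end{equation}
His argument needs a reducedness hypothesis, and without one the statement can fail; see \S\ref{sect: ex}. Moreover a general fibre over $\Def(X)$ may have singular points that are not even locally smoothable. To approach a smoothing we must deform $X$ without leaving the local smoothing components.

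In the present paper we do this for arbitrary smoothing components in all dimensions. We first state the local result.
\begin{thm}\label{thm: dim}
Let $(X,x)$ be an isolated canonical Gorenstein singularity of dimension $n\ge3.$ Let $B\subseteq\Def(X,x)$ be a smoothing component and $M$ the Milnor fibre of a one-parameter smoothing in $B.$ Then
\[\dim B=b^{n-1,1}(X,x)+\dim\gr_F^{n-1}H^n(M,\C).\]
\end{thm}
\begin{dfn}
A smoothing of an isolated $n$-dimensional singularity is {\it $1$-rational} if its Milnor fibre has $F^{n-1}H^n(M,\C)=0.$
\end{dfn}
By Friedman--Laza \cite[Theorem 5.3]{FL2}, a smoothing of a complete intersection is $1$-rational if and only if the singularity is $1$-rational.

Now let $X$ be compact with isolated singularities. Choose a smoothing component $B_x\subseteq\Def(X,x)$ for every $x\in X^\sing$ and put $B:=\prod_xB_x.$ Let $\phi:\Def(X)\to\prod_x\Def(X,x)$ be a restriction morphism, and $X_s$ the fibre over $s\in\Def(X).$ Take $s\in\phi^{-1}(B).$ There are arcs in $B$ through $\phi(s)$ with non-singular general fibre. Such an arc gives a smoothing of every singular point $y\in X_s.$ We call this collection a {\it $B$-smoothing of $X_s^\sing$} and denote its Milnor fibres by $M_y.$ Our main results are the following two theorems.
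\begin{thm}\label{thm: CY}
Let $X$ be a compact K\"ahler log-canonical $n$-fold, $n\ge3,$ with isolated singularities, $\om_X\cong\O_X$ and $H^1(X,\O_X)=0.$ Suppose that \eqref{top} holds and let $B$ be a product of smoothing components. Then $\phi^{-1}(B)$ has a dense Zariski open subset over which the singularities of $X_s$ are canonical and every $B$-smoothing of them is $1$-rational.
\end{thm}
\begin{thm}\label{thm: Fano}
Let $X$ be a projective log-canonical Gorenstein $n$-fold, $n\ge3,$ with isolated singularities and with $\om_X^{-1}$ ample. Then the conclusion of Theorem \ref{thm: CY} holds for every product $B$ of smoothing components.
\end{thm}
Nothing is assumed about the structure of $\Def(X,x)$ or $B_x.$ Without \eqref{top} we still obtain a bound. Denote by $\si(X)$ the dimension of the cokernel of the map in \eqref{top}.
\begin{thm}\label{thm: defect}
Let $X$ and $B$ be as in Theorem \ref{thm: CY}, but do not assume \eqref{top}. Then for $s$ in a dense Zariski open subset of $\phi^{-1}(B)$ and for every $B$-smoothing of $X_s^\sing$ we have
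\[\#\{y\in X_s^\sing:\text{$y$ is not canonical}\}+\sum_{y\ \rm canonical}\dim\gr_F^{n-1}H^n(M_y,\C)\le\si(X).\]
\end{thm}

We can also determine the invariants studied in \cite{Im}. On our general fibres they measure the failure of the local Kuranishi space to be non-singular.
\begin{cor}\label{cor: main}
Let $X_s$ be a general fibre as in Theorem \ref{thm: CY} or \ref{thm: Fano}. Let $y\in X_s^\sing$ and let $B_y\subseteq\Def(X_s,y)$ be the component containing a $B$-smoothing. Then
\[\dim B_y=b^{n-1,1}(X_s,y),\qquad (b^{1,n-2}+l^{1,n-2})(X_s,y)=\dim T^1_{X_s,y}-\dim B_y.\]
In particular $b^{1,n-2}=l^{1,n-2}=0$ at $y$ if and only if $\Def(X_s,y)$ is non-singular. This is the case whenever every $\Def(X,x)$ is non-singular.
\end{cor}
For $n=3$ the singularities with $b^{11}=l^{11}=0$ are rigid \cite[Theorem 1.1]{NS}, and for projective canonical $X$ the condition \eqref{top} is $\Q$-factoriality \cite[Theorem 1.9]{Im}. So we recover Theorem \ref{thm: Nam}. We also recover Theorem \ref{thm: Ten}, with \eqref{top} in place of Tenie's slightly weaker numerical condition. We do not claim that $X_s$ is non-singular. For $n=3$ the remaining singular points have $H^3(M_y,\C)=0$ (Remark \ref{rmk: 3}), and we have not been able to decide whether such singularities exist.

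The proof is a dimension count, of the kind Gross used for his class of $3$-fold singularities. The obstructions to deforming $X$ are local, which bounds $\dim\phi^{-1}(B)$ from below. At a general point of $\phi^{-1}(B)$ the family is equisingular, and for canonical singularities its tangent vectors then lie in a subspace $A\subseteq T^1$ defined by the Du Bois complex. This bounds $\dim\phi^{-1}(B)$ from above. To compare the bounds we must know how $A$ lies relative to $B,$ about whose equations we know nothing. This is the new ingredient, Theorem \ref{thm: lift}: along any smoothing, the limit of the tangent spaces of $B$ contains $A,$ and the codimension is given by Hodge numbers of the Milnor fibre and the link.

In \S\ref{sect: DB} and \S\ref{sect: Milnor} we collect facts about Du Bois singularities and Milnor fibres. In \S\ref{sect: lift} we prove the local results, including Theorem \ref{thm: dim}. In \S\ref{sect: obs} and \S\ref{sect: first} we study the obstructions and the first-order deformations of compact $X.$ The global theorems are proved in \S\ref{sect: proof}, and \S\ref{sect: ex} gives an example.

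\section{Du Bois Singularities}\label{sect: DB}
In \S\S\ref{sect: DB}--\ref{sect: lift} we let $(X,x)$ be an isolated log-canonical Gorenstein singularity of dimension $n\ge3.$ All cohomology groups are taken over germs at $x,$ and singular cohomology has complex coefficients. Put $U:=X\setminus\{x\},$ let $L$ be the link, and let $(Y,E)\to(X,x)$ be a good resolution. The Du Bois and link invariants are
\[b^{pq}=\dim H^q(Y,\Om^p_Y(\log E)(-E)),\qquad l^{pq}=\dim H^q(E,\Om^p_Y(\log E)|_E),\]
the former for $q>0.$ The latter cohomology group is $\gr^p_FH^{p+q}(L),$ and Serre duality on $E$ gives $l^{pq}=l^{n-p,n-1-q}.$ We use the following facts.
\begin{itemize}
\item If $p+q>n$ then $b^{pq}=0$ \cite{St85}.
\item The singularity is Du Bois \cite{Ish}. So $b^{1,n-1}=0$ \cite{St97}, and the geometric genus $p_g=\dim H^{n-1}(Y,\O_Y)$ is equal to $l^{0,n-1}=l^{n,0}.$
\item The singularity is canonical if and only if $p_g=0.$ In this case $l^{n-1,0}=0$ \cite[Lemma 2]{St97}.
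\end{itemize}
Since $X$ has depth $\ge3,$ we have $T^1:=T^1_{X,x}=H^1(U,\Th_U)$ \cite{Sch}. A generator of $\om_X$ identifies $\Th_U$ with $\Om^{n-1}_U.$
\begin{dfn}
We denote by $A\subseteq A'\subseteq T^1$ the images of
\[H^1(Y,\Om^{n-1}_Y(\log E)(-E))\quad\text{and}\quad H^1(Y,\Om^{n-1}_Y(\log E))\]
respectively. We denote by $e$ the codimension of $H^0(Y,\Om^{n-1}_Y(\log E)(-E))$ in $H^0(U,\Th_U).$
\end{dfn}
Both $A$ and $A'$ are $\O_X$ submodules, so they do not depend on the generator of $\om_X.$ They appear already in the work of Friedman and Laza \cite{FL1}.
\begin{lem}\label{lem: A}
We have $\dim T^1/A=b^{1,n-2}+l^{1,n-2}$ and $\dim A=b^{n-1,1}+e-l^{n-1,0}.$ If $x$ is canonical then $\dim A=b^{n-1,1}.$
\end{lem}
\begin{proof}
Put $\cF:=\Om^{n-1}_Y(\log E)(-E).$ As $b^{n-1,2}=0,$ there is an exact sequence
\[0\to\C^e\to H^1_E(Y,\cF)\to H^1(Y,\cF)\to T^1\to H^2_E(Y,\cF)\to0.\]
The last term has dimension $b^{1,n-2}+l^{1,n-2}$ \cite[Corollary 7.2]{Im}. The group $H^1_E(Y,\cF)$ is dual to $H^{n-1}(Y,\Om^1_Y(\log E)).$ Since $b^{1,n-1}=0,$ it has dimension $l^{1,n-1}=l^{n-1,0}.$ If $x$ is canonical this is zero, and then so is $e.$
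\end{proof}
\begin{lem}\label{lem: es}
The image of $H^1(Y,\Th_Y(-\log E))$ in $T^1$ lies in $A'.$ If $x$ is canonical then it lies in $A.$
\end{lem}
\begin{proof}
Contraction gives $\Th_Y(-\log E)\otimes\om_Y(E)\cong\Om^{n-1}_Y(\log E).$ A generator of $\om_X$ pulls back to a section of $\om_Y(E),$ and to a section of $\om_Y$ if $x$ is canonical.
\end{proof}

\section{Milnor Fibres}\label{sect: Milnor}
Let $\cX\to\De$ be a smoothing of $(X,x)$ over a disc with coordinate $t,$ and $M$ its Milnor fibre. Then $\cX$ is Gorenstein of dimension $n+1$ and $\cX\setminus\{x\}$ is smooth over $\De.$ After a finite base change there is a {\it semistable model}. This is a projective resolution $\cY\to\cX,$ an isomorphism outside $x,$ whose central fibre $\cY_0=Y\cup G$ is a reduced simple normal crossing divisor. Here $G$ is the exceptional divisor, $Y$ is a good resolution of $X$ and $Y\cap G=E.$ Denote by $\cL$ the link of $(\cX,x).$ As $M$ is Stein, $H^k(M)=0$ for $k>n$ and $H^k_c(M)=0$ for $k<n.$
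\begin{thm}[Steenbrink {\cite[\S\S1--2]{St83}}; see also {\cite[\S4]{FL2}}]\label{thm: St}
The groups $H^k(M)$ and $H^k_c(M)$ carry mixed Hodge structures with the following properties.
\begin{enumerate}
\item[\rm(i)] $\gr^p_FH^{p+q}(M)=H^q(G,\Om^p_{\cY/\De}(\log\cY_0)|_G).$
\item[\rm(ii)] $\gr^p_FH^k_c(M)$ is dual to $\gr_F^{n-p}H^{2n-k}(M),$ and $\dim\gr^n_FH^n(M)=p_g.$
\item[\rm(iii)] There are exact sequences of mixed Hodge structures
\begin{gather}
\begin{split}0\to H^{n-1}(M)&\to H^{n-1}(L)\to H^n_c(M)\\
&\to H^n(M)\to H^n(L)\to H^{n+1}_c(M)\to0,\end{split}\label{ML}\\
H^k(\cL)\to H^k(M)\to H^k_c(M)(-1).\label{var}
\end{gather}
\item[\rm(iv)] $H^n(\cL)$ has weights $\le n$ and $H^n(L)$ has weights $\ge n+1.$\qed
\end{enumerate}
\end{thm}
We put
\[s_p:=\dim\gr^p_FH^n(M),\qquad g_p:=\dim\gr^p_FH^{n-1}(M).\]
\begin{lem}\label{lem: F1}
Every class in $H^{n-1}(M)$ comes from $\HH^{n-1}(\cY,\Om^{\ge1}_\cY(\log G)).$ In particular $g_0=0.$
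\end{lem}
\begin{proof}
By \eqref{var} the class comes from $H^{n-1}(\cL)=\HH^{n-1}(\cY,\Om^\bullet_\cY(\log G)).$ Since $\cX$ is an isolated Cohen--Macaulay singularity of dimension $n+1,$ we have $H^{n-1}(\cY,\O_\cY)=0.$ The lemma follows.
\end{proof}
\begin{lem}\label{lem: pg}
We have $s_1\ge p_g.$
\end{lem}
\begin{proof}
The space $\gr^n_FH^{n+1}_c(M)$ has dimension $g_0=0,$ so by \eqref{ML} the map $\gr^n_FH^n(M)\to\gr^n_FH^n(L)$ is surjective. By Theorem \ref{thm: St}(iv) it kills the image of $\gr^n_FH^n(\cL).$ Hence \eqref{var} gives $p_g=l^{n,0}\le\dim\gr_F^{n-1}H^n_c(M)=s_1.$
\end{proof}

\section{Liftable Deformations}\label{sect: lift}
For a smoothing $\cX\to\De$ put
\[T:=\Ext^1(\Om_{\cX/\De},\O_\cX)=H^1(\cX\setminus\{x\},\Th_{\cX/\De}).\]
The equality holds because $\cX$ has depth $\ge3.$ This module has finite length and classifies the first-order deformations of $\cX$ over $\De.$ Put $V:=H^0(\cX\setminus\{x\},\Th_{\cX/\De}).$ Restriction to $U$ gives an exact sequence
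\begin{equation}\label{T}
0\to V/tV\to H^0(U,\Th_U)\to T\xrightarrow{t}T\to T^1.
\end{equation}
\begin{dfn}
We call the image $\La\subseteq T^1$ of $T$ the space of {\it liftable deformations}.
\end{dfn}
Since $T$ commutes with flat base change, a finite base change of $\De$ does not alter $\La.$ The next lemma is a form of the theorem of Greuel and Looijenga \cite{GL}, which was conjectured by Wahl \cite{Wah}. We state it for several singular points at once.
\begin{lem}\label{lem: limit}
Let $(S,s)$ be the base of a versal deformation of finitely many isolated singularities $y,$ with Kodaira--Spencer map $\rho:T_sS\to\bigoplus_yT^1_y.$ Let $a:(\De,0)\to(S,s)$ induce a smoothing of each $y,$ with liftable deformations $\La_y.$ Then $S$ is non-singular at $a(t)$ for small $t\ne0,$ and
\[\lim_{t\to0}T_{a(t)}S=\rho^{-1}\Bigl(\bigoplus_y\La_y\Bigr).\]
\end{lem}
\begin{proof}
The first statement follows from openness of versality \cite{Fle}. Embed $S$ in $\C^N.$ The module $\Der(\O_{S,s},\C\{t\})$ of vector fields along $a$ is the kernel of a Jacobian matrix, and therefore a direct summand of $\C\{t\}^N.$ Its fibre at small $t\ne0$ is $T_{a(t)}S.$ So the limit consists of those $\xi\in T_sS$ which extend to vector fields along $a.$

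Such a vector field gives a first-order deformation of each smoothing, so $\rho(\xi)\in\bigoplus\La_y.$ Conversely, suppose that $\rho(\xi)\in\bigoplus\La_y.$ Then there is a deformation over $\C\{t\}[\epsilon]/(\epsilon^2)$ which modulo $t\epsilon$ is induced by $a$ and $\xi.$ By versality the pair $(a,\xi)$ lifts to a homomorphism $\O_{S,s}\to\C\{t\}[\epsilon]/(\epsilon^2).$ This is the required vector field.
\end{proof}

The following theorem is the key to the paper.
\begin{thm}\label{thm: lift}
For every smoothing of $(X,x)$ we have $A\subseteq\La$ and
\[\dim\La/A=s_{n-1}+l^{n-1,0}-g_{n-1}.\]
If $x$ is canonical then $\dim\La/A=s_{n-1}.$
\end{thm}
\begin{proof}
We may suppose that there is a semistable model. Put
\[\cK:=\Om^{n-1}_{\cY/\De}(\log\cY_0),\qquad\cK_0:=\cK|_{\cY_0},\qquad\cF:=\Om^{n-1}_Y(\log E)(-E).\]
The sheaf $\cK$ is locally free. A generator of $\om_{\cX/\De}$ identifies it with $\Th_{\cX/\De}$ outside $G.$ Since $\cK|_Y=\Om^{n-1}_Y(\log E),$ there is an exact sequence
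\begin{equation}\label{K0}
0\to\cF\to\cK_0\to\cK|_G\to0.
\end{equation}
We have $H^2(Y,\cF)=0$ and $H^2(G,\cK|_G)=\gr^{n-1}_FH^{n+1}(M)=0.$ So $H^2(\cK_0)=0.$ Write $R^q:=H^q(\cY,\cK),$ a finitely generated $\O_{\cX,x}$ module. As $R^2/tR^2$ injects into $H^2(\cK_0),$ Nakayama's lemma gives $R^2=0.$ We obtain an exact sequence
\begin{equation}\label{R}
0\to R^0/tR^0\to H^0(\cK_0)\to R^1\xrightarrow{t}R^1\to H^1(\cK_0)\to0.
\end{equation}
A class in $H^1(Y,\cF)$ maps to $H^1(\cK_0),$ and its image lifts to $R^1.$ The restriction of this lift to $\cY\setminus G$ is an element of $T$ which agrees with the given class on $U.$ Thus $A\subseteq\La.$

To compute $\dim\La$ we use the index $\ind u:=\dim\coker u-\dim\ker u$ of a linear map $u,$ which is additive under composition. Let $u:R^0/tR^0\to H^0(U,\Th_U)$ be the restriction map. We factor it in two ways.

First, $u$ factors through $V/tV.$ The submodule $R^0\subseteq V$ has finite codimension and $t$ is injective on $V.$ So $R^0/tR^0\to V/tV$ has index zero by the snake lemma. As $T$ has finite length, \eqref{T} gives
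\[\ind u=\dim\ker(t:T\to T)=\dim T/tT=\dim\La.\]

Second, $u$ factors through $H^0(\cK_0).$ As $R^1$ has finite length, \eqref{R} shows that $R^0/tR^0\to H^0(\cK_0)$ has index $\dim H^1(\cK_0).$ Let $r$ be the codimension of $H^0(Y,\cF)$ in $H^0(\cK_0).$ Then $H^0(\cK_0)\to H^0(U,\Th_U)$ has index $e-r.$ By \eqref{K0} and Theorem \ref{thm: St}(i) there is an exact sequence
\[0\to\C^r\to\gr_F^{n-1}H^{n-1}(M)\to H^1(Y,\cF)\to H^1(\cK_0)\to\gr_F^{n-1}H^n(M)\to0.\]
Hence
\[\dim\La=\dim H^1(\cK_0)-r+e=b^{n-1,1}+s_{n-1}-g_{n-1}+e.\]
Subtracting $\dim A,$ as given by Lemma \ref{lem: A}, we get the formula. If $x$ is canonical then $g_{n-1}\le l^{n-1,0}=0$ by \eqref{ML}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dim}]
Lemma \ref{lem: limit} with $S=\Def(X,x)$ gives $\dim B=\dim\La.$ By Lemma \ref{lem: A} and Theorem \ref{thm: lift} this is $b^{n-1,1}+s_{n-1}.$
\end{proof}

If $x$ is not canonical, equisingular deformations are only known to lie in $A'.$ So we also compare $\La$ with $A'.$
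\begin{prop}\label{prop: log}
We have $\dim\La/(\La\cap A')\ge s_1.$ In particular, if $x$ is not canonical then $\La\not\subseteq A'.$
\end{prop}
\begin{proof}
Let $N\subseteq H^1(Y,\Om^{n-1}_Y(\log E))$ be the inverse image of $\La,$ and $\bar N$ its image in $\gr^{n-1}_FH^n(L).$ The kernel of $N\to\bar N$ maps into $A,$ so $\dim(\La\cap A')/A\le\dim\bar N.$

We show that $\bar N$ is orthogonal, under Serre duality on $E,$ to the subspace $\gr^1_FH^{n-1}(M)$ of $\gr^1_FH^{n-1}(L).$ By Lemma \ref{lem: F1} an element of this subspace is the restriction of a class $\eta\in H^{n-2}(\cY,\Om^1_\cY(\log G)).$ Take $\xi\in N.$ The value of the pairing, in $H^{n-1}(E,\om_E)=H^{2n-1}(L),$ is the de Rham class of
\[\eta|_U\cup\xi|_U\in H^{n-1}(U,\Om^n_U).\]
Since $\xi|_U$ is liftable, this product extends to $H^{n-1}(\cX\setminus\{x\},\Om^n_{\cX/\De})\cong H^n_x(\O_\cX).$ The last group vanishes because $\cX$ has depth $n+1.$ So the pairing is zero and $\dim\bar N\le l^{n-1,1}-g_1.$

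By Theorem \ref{thm: lift} it follows that
\[\dim\La/(\La\cap A')\ge(s_{n-1}+l^{n-1,0}-g_{n-1})-(l^{n-1,1}-g_1).\]
Apply $\gr_F^{n-1}$ to \eqref{ML}. The six terms have dimensions $g_{n-1},$ $l^{n-1,0},$ $s_1,$ $s_{n-1},$ $l^{n-1,1}$ and $g_1.$ The right-hand side above is therefore $s_1.$ The last statement follows from Lemma \ref{lem: pg}.
\end{proof}
\begin{rmk}\label{rmk: 3}
Suppose that the smoothing is $1$-rational. Then $p_g=s_n=0,$ so $x$ is canonical and $\La=A.$ Proposition \ref{prop: log} gives $s_1=0,$ and $\gr^n_F$ of \eqref{ML} gives $s_0\le s_n=0.$ For $n=3,$ therefore, a smoothing is $1$-rational if and only if $H^3(M)=0.$
\end{rmk}

\section{Global Obstructions}\label{sect: obs}
From now on $X$ is compact. We say that $X$ is {\it Calabi--Yau} if it is as in Theorem \ref{thm: defect}, and {\it Fano} if it is as in Theorem \ref{thm: Fano}. Put $U:=X^\reg,$ let $L$ be the union of the links, and let $\pi:(Y,E)\to(X,X^\sing)$ be a projective good resolution. Then $Y$ is K\"ahler. Put
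\[\cF:=\Om^{n-1}_Y(\log E)(-E)\otimes\pi^*\om_X^{-1},\]
so that $\cF|_U=\Th_U.$ The vanishing theorem of Guill\'en, Navarro Aznar, Pascual-Gainza, Puerta and Steenbrink \cite{St85} gives
\begin{equation}\label{van}
H^2(Y,\cF)=0\quad\text{if $X$ is Fano.}
\end{equation}

That the obstructions are local is due in the Calabi--Yau case to Gross \cite{Gr} and Friedman \cite{Fr}. We give a direct proof of the form we need, using the $T^1$ lifting method of Ran and Kawamata \cite{Kaw}. Put $C_k:=\C[t]/(t^{k+1}).$
\begin{lem}\label{lem: obs}
Let $X$ be Calabi--Yau or Fano and $X_k$ a deformation of it over $C_k.$ If the germs of $X_k$ at the singular points extend over $C_{k+1},$ then $X_k$ has an extension over $C_{k+1}.$
\end{lem}
\begin{proof}
We may take $k\ge1.$ Let $U_k$ be the induced deformation of $U.$ Since $X$ has depth $\ge3,$ it is enough to extend $U_k$ \cite{Sch}. Let $o\in H^2(U,\Th_U)$ be the obstruction. It vanishes on punctured neighbourhoods of the singular points, so it comes from $H^2(X,\Th_X).$ The quotient $\Th_X/\pi_*\cF$ has finite support, so $o$ comes from $H^2(X,\pi_*\cF)$ and hence from $H^2(Y,\cF).$ In the Fano case \eqref{van} completes the proof.

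Let $X$ be Calabi--Yau. Then $H^1(U,\O_U)=H^1(X,\O_X)=0,$ so the relative canonical sheaf of $U_k$ is trivial. We use it to identify relative vector fields with relative $(n-1)$-forms. Let $\cZ_j$ be the sheaf of closed relative $(n-1)$-forms on $U_j,$ $j\le k.$ As $H^1(U_j,\Om^n_{U_j/C_j})=0,$ the map $H^i(\cZ_j)\to H^i(\Om^{n-1}_{U_j/C_j})$ is surjective for $i=1$ and injective for $i=2.$

Let $\ka\in H^1(\Th_{U_{k-1}/C_{k-1}})$ be the Kodaira--Spencer class of $U_k.$ Extend the transition maps of $U_k$ arbitrarily over $C_{k+1}.$ They satisfy the cocycle condition up to $t^{k+1}o.$ Differentiating in $t,$ we see that the obstruction to lifting $\ka$ to $H^1(\Th_{U_k/C_k})$ is $\pm(k+1)o.$ Lift $\ka$ to $H^1(\cZ_{k-1})$ and apply the connecting map of $0\to\cZ_0\to\cZ_k\to\cZ_{k-1}\to0.$ After rescaling we get the unique class $o'\in H^2(\cZ_0)$ lying over $o.$ The relative de Rham complex of $U_j$ resolves the constant sheaf $C_j,$ and the connecting maps of $0\to\C\to C_k\to C_{k-1}\to0$ vanish. So $o'$ maps to zero in $H^{n+1}(U).$

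On the other hand $o$ comes from a class $\bar o\in H^2(Y,\Om^{n-1}_Y(\log E)).$ The logarithmic Hodge spectral sequence degenerates, so $\bar o$ lifts to
\[\HH^{n+1}(Y,\Om^{\ge n-1}_Y(\log E))=F^{n-1}H^{n+1}(U).\]
By uniqueness this lift restricts to $o'$ on $U.$ It therefore vanishes in $H^{n+1}(U),$ which gives $\bar o=0$ and $o=0.$
\end{proof}
\begin{cor}\label{cor: cut}
Let $X$ be Calabi--Yau or Fano. Let $(S,s)$ be the base of a deformation of the germ $(X,X^\sing).$ Let $(D,s)\subseteq(S,s)$ be a closed subspace over which this deformation is induced by a versal deformation of $X.$ Put $c:=\dim T_sS-\dim T_sD.$ Then $D$ is defined in $S,$ as a set, by $c$ equations.
\end{cor}
\begin{proof}
Choose $h_1,\dots,h_c$ in the ideal of $D$ whose differentials define $T_sD$ in $T_sS.$ It is enough to show that every arc $a$ in $(S,s)$ with $h_1\circ a=\dots=h_c\circ a=0$ lies in $D.$ Suppose that it does so modulo $t^{k+1},$ which is true for $k=0.$ We get a deformation $X_k$ whose germs at the singular points are extended by $a.$ By Lemma \ref{lem: obs} and versality there is a morphism $a':\spec C_{k+1}\to D$ which agrees with $a$ modulo $t^{k+1}.$ Then $a\equiv a'+t^{k+1}\xi$ modulo $t^{k+2}$ for some $\xi\in T_sS.$ Each $h_i$ vanishes on both $a$ and $a',$ so $\xi\in T_sD.$ Hence $a$ lies in $D$ modulo $t^{k+2}.$
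\end{proof}

\section{First-Order Deformations}\label{sect: first}
By Poincar\'e--Lefschetz duality $\si(X)$ is the rank of $H^{n-1}(U)\to H^{n-1}(L).$ Put $\delta(X):=\si(X)$ if $X$ is Calabi--Yau, and $\delta(X):=0$ if $X$ is Fano. For $\delta(X)=0$ the next lemma is in \cite[\S9 and \S11]{Im}, following \cite{FL1,Ten}.
\begin{lem}\label{lem: trans}
The map $\Ext^1(\Om_X,\O_X)\to\bigoplus_{x\in X^\sing}T^1_x/A_x$ has cokernel of dimension at most $\delta(X).$
\end{lem}
\begin{proof}
This map is the connecting map $H^1(U,\Th_U)\to H^2_E(Y,\cF).$ Its cokernel is isomorphic to the image of $H^2_E(Y,\cF)\to H^2(Y,\cF),$ which is zero in the Fano case. In the Calabi--Yau case the last map is dual to the restriction
\begin{equation}\label{res}
H^{n-2}(Y,\Om^1_Y(\log E))\to H^0(X,R^{n-2}\pi_*\Om^1_Y(\log E)).
\end{equation}
The corresponding restriction for $\Om^1_Y(\log E)(-E)$ is zero, by a theorem of Popa, Shen and Vo on isolated Du Bois singularities (\cite[Proposition 5.2]{PSV}; see also \cite[Theorem 7.3]{Im}). So \eqref{res} vanishes on the kernel of
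\[H^{n-2}(Y,\Om^1_Y(\log E))\to H^{n-2}(E,\Om^1_Y(\log E)|_E).\]
The latter map is $\gr^1_F$ of $H^{n-1}(U)\to H^{n-1}(L)$ and has rank at most $\si(X).$
\end{proof}
We shall apply Corollary \ref{cor: cut} and Lemma \ref{lem: trans} to the nearby fibres.
\begin{lem}\label{lem: open}
If $X$ is Calabi--Yau (resp.\ Fano) then so is $X_s$ for $s\in\Def(X)$ near the origin, and $\delta(X_s)\le\delta(X).$
\end{lem}
\begin{proof}
The singularities of $X_s$ are isolated, Gorenstein and log-canonical \cite[Theorem 5.3]{Im}. Ampleness is open, which settles the Fano case.

Let $X$ be Calabi--Yau. From $H^1(X,\O_X)=0$ we get $H^1(X_s,\O_{X_s})=0$ and $\om_{X_s}\cong\O_{X_s}.$ By Bingener \cite{Bing}, $X_s$ is K\"ahler provided $H^2(X,\R)\to H^2(X,\O_X)$ is surjective. For $n=3$ the target vanishes by Serre duality. For $n\ge4$ we have $R^1\pi_*\O_Y=R^2\pi_*\O_Y=0.$ So $H^2(X,\O_X)=H^2(Y,\O_Y)$ and, the singularities being Du Bois, $H^2(E,\O_E)=0.$ If $\alpha$ is a holomorphic $2$-form on $Y,$ the class of $\alpha+\bar\alpha$ therefore vanishes on $E$ and comes from $H^2(X,\R).$ This proves the surjectivity.

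Write $X_s=Z\cup N_s,$ where $Z$ is diffeomorphic to the complement in $X$ of small balls about the singular points, and $N_s$ is the part of $X_s$ inside the balls. The classes in $H^{n-1}(X_s^\reg)$ which vanish on $\partial Z=L$ form a subspace of codimension at most $\si(X).$ The restriction of such a class to $N_s^\reg$ comes from
\[H^{n-1}(N_s^\reg,\partial Z)\cong H_{n+1}(N_s,X_s^\sing)=H_{n+1}(N_s).\]
This group vanishes because $N_s$ is Stein of dimension $n.$ So the class vanishes on the links of $X_s,$ and $\si(X_s)\le\si(X).$
\end{proof}

\section{Proof of Theorems \ref{thm: CY}, \ref{thm: Fano} and \ref{thm: defect}}\label{sect: proof}
We prove the three theorems together in the following form.
\begin{thm}\label{thm: all}
Let $X$ be Calabi--Yau or Fano and $B$ a product of smoothing components. Then for $s$ in a dense Zariski open subset of $\phi^{-1}(B)$ and for every $B$-smoothing of $X_s^\sing$ we have
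\begin{equation}\label{bound}
\#\{y\in X_s^\sing:\text{$y$ is not canonical}\}+\sum_{y\ \rm canonical}s_{n-1}(M_y)\le\delta(X).
\end{equation}
\end{thm}
\begin{proof}
Choose the representatives so small that Lemma \ref{lem: open} holds and all the families are versal at every point \cite{Fle}. Put $D:=\Def(X)$ and embed it in $\C^m.$ The graph of $\phi$ embeds $D$ in
\[S:=\C^m\times\prod_x\Def(X,x).\]
Then $\tilde B:=\C^m\times B$ is an irreducible component of $S,$ and $\phi^{-1}(B)=D\cap\tilde B.$ Let $\Ga$ be an irreducible component of this set, with its reduced structure. There is a dense Zariski open subset of points $s\in\Ga$ with the following properties.
\begin{enumerate}
\item[(a)] Near $s$ the space $\Ga$ is non-singular and equal to $D\cap\tilde B$ as a set.
\item[(b)] Near $s$ the family over $\Ga$ has a simultaneous good resolution.
\item[(c)] Every limit at $s$ of tangent spaces to $\tilde B^\reg$ contains $T_s\Ga.$
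\end{enumerate}
Here (b) follows from resolution of singularities and generic smoothness, and (c) is Whitney's theorem \cite{Wh}.

Fix such a point $s$ and put $c:=\dim T_sS-\dim T_sD.$ We apply Corollary \ref{cor: cut} to $X_s.$ Together with (a) it shows that $\Ga$ is defined in $\tilde B,$ near $s,$ by $c$ equations. Hence
\begin{equation}\label{lower}
\dim\Ga\ge\dim\tilde B-c.
\end{equation}

Let $\rho:T_sS\to\bigoplus_{y\in X_s^\sing}T^1_y$ be the Kodaira--Spencer map, which is surjective. Take a $B$-smoothing, given by an arc in $\tilde B$ through $s,$ and put
\[P:=\rho^{-1}\Bigl(\bigoplus_y\La_y\Bigr),\qquad\tilde A:=\rho^{-1}\Bigl(\bigoplus_yA_y\Bigr),\qquad W:=\tilde A+T_s\Ga.\]
By Lemma \ref{lem: limit} the space $P$ is a limit of tangent spaces to $\tilde B^\reg.$ So $\dim P=\dim\tilde B,$ and $T_s\Ga\subseteq P$ by (c). By Theorem \ref{thm: lift} we have $\tilde A\subseteq P.$ Thus $W\subseteq P.$

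Since $D$ is versal at $s,$ the space $\rho(T_sD)$ is the image of $\Ext^1(\Om_{X_s},\O_{X_s}).$ By Lemmas \ref{lem: trans} and \ref{lem: open}, $\tilde A+T_sD$ has codimension at most $\delta(X)$ in $T_sS.$ So the map $W\to T_sS/T_sD$ has rank at least $c-\delta(X).$ Its kernel contains $T_s\Ga.$ Using \eqref{lower} we get
\[\dim W\ge\dim\Ga+c-\delta(X)\ge\dim P-\delta(X).\]

By (b) and Lemma \ref{lem: es}, the $y$ component of $\rho(W)$ lies in $A_y$ if $y$ is canonical, and in $\La_y\cap A'_y$ otherwise. There is therefore a surjection
\[P/W\to\bigoplus_{y\ \rm canonical}\La_y/A_y\ \oplus\bigoplus_{y\ \rm not\ canonical}\La_y/(\La_y\cap A'_y).\]
The left-hand side has dimension at most $\delta(X).$ The summands of the first kind have dimension $s_{n-1}(M_y)$ by Theorem \ref{thm: lift}. Those of the second kind are non-zero by Proposition \ref{prop: log}. This proves \eqref{bound}.
\end{proof}
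Theorem \ref{thm: defect} is the Calabi--Yau case of Theorem \ref{thm: all}. In Theorems \ref{thm: CY} and \ref{thm: Fano} we have $\delta(X)=0.$ So every $y$ is canonical and $s_{n-1}(M_y)=0.$ Also $s_n(M_y)=p_g=0$ by Theorem \ref{thm: St}(ii). Thus $F^{n-1}H^n(M_y)=0.$\qed

\begin{proof}[Proof of Corollary \ref{cor: main}]
Theorem \ref{thm: dim} and Lemma \ref{lem: A} give $\dim B_y=b^{n-1,1}=\dim A_y,$ and the second formula follows from Lemma \ref{lem: A}. A germ is non-singular if and only if it has a component whose dimension is that of its tangent space. Finally, if every $\Def(X,x)$ is non-singular then so is $\Def(X_s,y),$ by openness of versality.
\end{proof}

\section{An Example}\label{sect: ex}
Let $X$ be the projective cone over the anticanonically embedded Hirzebruch surface $\mathbb F_1.$ It is a Gorenstein $3$-fold with $\om_X^{-1}\cong\O_X(2).$ Its vertex $x$ is an isolated canonical singularity, with $l^{11}=\dim H^2(L)=1.$ By Altmann \cite{Alt} we have $\Def(X,x)\cong\spec\C[\epsilon]/(\epsilon^2).$ Every fibre over $\Def(X)$ therefore has a singular point isomorphic to $x.$

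So $l^{1,n-2}$ need not vanish on any fibre, and \cite[Theorem 1.12]{Im} requires an additional hypothesis. The reason is that a simultaneous resolution exists in general only over a reduced stratum, and says nothing about nilpotent directions of the Kuranishi space. In \S\ref{sect: proof} we used one only over the reduced space $\Ga.$ The nilpotent directions were accounted for by the dimension count.

\begin{thebibliography}{99}
\bibitem{Alt} K. Altmann, The versal deformation of an isolated toric Gorenstein singularity, Invent. Math. 128 (1997).
\bibitem{Bing} J. Bingener, On deformations of K\"ahler spaces I, Math. Z. 182 (1983).
\bibitem{Fle} H. Flenner, Ein Kriterium f\"ur die Offenheit der Versalit\"at, Math. Z. 178 (1981).
\bibitem{Fr} R. Friedman, Unobstructed deformations for singular Calabi--Yau varieties, arXiv:2506.09857.
\bibitem{FL1} R. Friedman and R. Laza, Deformations of singular Fano and Calabi--Yau varieties, arXiv:2203.04823.
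\bibitem{FL2} R. Friedman and R. Laza, The higher Du Bois and higher rational properties for isolated singularities, arXiv:2207.07566.
\bibitem{GL} G.-M. Greuel and E. Looijenga, The dimension of smoothing components, Duke Math. J. 52 (1985).
\bibitem{Gr} M. Gross, Deforming Calabi--Yau threefolds, Math. Ann. 308 (1997); revised version, arXiv:alg-geom/9506022.
\bibitem{Im} Y. Imagi, Deformations of compact Calabi--Yau and Fano varieties with isolated singularities, arXiv:2609.00758.
\bibitem{Ish} S. Ishii, On isolated Gorenstein singularities, Math. Ann. 270 (1985).
\bibitem{Kaw} Y. Kawamata, Unobstructed deformations: a remark on a paper of Z. Ran, J. Algebraic Geom. 1 (1992).
\bibitem{Nam} Y. Namikawa, Deformation theory of Calabi--Yau threefolds and certain invariants of singularities, J. Algebraic Geom. 6 (1997).
\bibitem{NS} Y. Namikawa and J. H. M. Steenbrink, Global smoothing of Calabi--Yau threefolds, Invent. Math. 122 (1995).
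\bibitem{PSV} M. Popa, W. Shen and A. D. Vo, Injectivity and vanishing for the Du Bois complexes of isolated singularities, arXiv preprint (2024).
\bibitem{Sch} M. Schlessinger, Rigidity of quotient singularities, Invent. Math. 14 (1971).
\bibitem{St83} J. H. M. Steenbrink, Mixed Hodge structures associated with isolated singularities, Proc. Sympos. Pure Math. 40, Part 2 (1983).
\bibitem{St85} J. H. M. Steenbrink, Vanishing theorems on singular spaces, Ast\'erisque 130 (1985).
\bibitem{St97} J. H. M. Steenbrink, Du Bois invariants of isolated complete intersection singularities, Ann. Inst. Fourier 47 (1997).
\bibitem{Ten} A. Tenie, Global smoothing of singular Fano and Calabi--Yau varieties, arXiv:2602.07615.
\bibitem{Wah} J. Wahl, Smoothings of normal surface singularities, Topology 20 (1981).
\bibitem{Wh} H. Whitney, Tangents to an analytic variety, Ann. of Math. 81 (1965).
\bibitem{Wu} B. J. Wuebben, Smoothing Calabi--Yau threefolds with nodes and del Pezzo cone points, arXiv:2610.35915.
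\end{thebibliography}
\end{document}
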